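# A short proof that Kalton's spaces $Z_2(\alpha)$ are pairwise non-isomorphic

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of Kalton's theorem that the twisted Hilbert spaces $Z_2(\alpha)$, $\alpha\in\mathbf R$, are pairwise non-isomorphic. In particular, for $\alpha\ne0$ they are not isomorphic to their complex conjugates.

The complex conjugate $\bar X$ of a complex Banach space $X$ is obtained by letting each scalar $\lambda$ act on $X$ as $\bar\lambda$. The two spaces coincide over the reals, but Bourgain [2] showed by a random construction that they need not be isomorphic over $\mathbf C$. Kalton [5] then found explicit examples $Z_2(\alpha)$. His argument was simplified by Benyamini and Lindenstrauss [1, Chapter 16]. We know their version through the detailed account of Corrêa, Dantas and Rodríguez-Vidanes [4, Section 4], who extend it to a larger class of spaces.

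These proofs perturb a supposed isomorphism to a block operator, perturb it again to a triangular one, and then split into two cases. Blocks whose coordinates are uniformly small are excluded by Taylor estimates at four scales. Blocks with a large coordinate are reduced, by diagonalization and a further perturbation, to a scalar $2\times2$ matrix.

In this note the operator is never modified and there is no division into cases. Testing the operator against explicit functionals gives one scalar inequality. After taking a second difference in that inequality, we obtain the theorem from dominated convergence. This last step replaces both cases, and is the main new point.

Several ingredients are borrowed. The test vectors in (2), the preliminary goal $w_n\to0$, and the idea of playing the oscillation of $\sigma^{i\alpha}$ against a Taylor expansion are Kalton's [5]. The scales $\sigma$ and $2\sigma$ are compared in [4]. Inequality (1) is the easy half of the Kalton–Peck duality [6, Theorem 5.1]. Averaging over signs is the standard way to extract a diagonal [7, Proposition 1.c.8], and a computation close to our proof that $w_n\to0$ occurs in [3, Section 3]. Each of these is proved below in the form needed.

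We recall the spaces. For $\alpha\in\mathbf R$ the function $t^{1+i\alpha}$, taken to be $0$ at $0$, is Lipschitz on $[0,\infty)$ with constant $|1+i\alpha|$. For $x$ in complex $\ell_2$ put
$$\Omega_\alpha(x)(j)=x(j)\Big(\log\frac{\|x\|_2}{|x(j)|}\Big)^{1+i\alpha}$$
on the support of $x$, and $\Omega_\alpha(x)(j)=0$ elsewhere. The map $\Omega_\alpha$ is homogeneous. The space $Z_2(\alpha)$ consists of the pairs $(x,y)$ of complex sequences with $x\in\ell_2$ and
$$\|(x,y)\|_\alpha=\|x\|_2+\|y-\Omega_\alpha(x)\|_2<\infty .$$
It is a vector space on which $\|\cdot\|_\alpha$ is a quasi-norm equivalent to a complete norm ([6]; see [5] for complex scalars). We work with the quasi-norm throughout. We write $(e_n)$ for the unit vectors and $\langle x,y\rangle=\sum_jx(j)y(j)$ for the bilinear pairing.

Since $\overline{\Omega_\alpha(x)}=\Omega_{-\alpha}(\bar x)$, the map $(x,y)\mapsto(\bar x,\bar y)$ gives the following.

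**Proposition 1.** *For each real $\alpha$, the spaces $\overline{Z_2(\alpha)}$ and $Z_2(-\alpha)$ are isomorphic.*

**Theorem 2** (Kalton). *Let $\alpha,\beta\in\mathbf R$. If $Z_2(\alpha)$ is isomorphic to $Z_2(\beta)$, then $\alpha=\beta$.*

*Proof.* By symmetry we may assume $\alpha\neq0$. Put $a=1+i\alpha$, $b=1+i\beta$ and $K=2|b|$.

For a finitely supported unit vector $x\in\ell_2$, define a linear functional on $Z_2(\beta)$ by $\phi_x(u,v)=\langle x,v\rangle-\langle\Omega_\beta(x),u\rangle$. Then
$$|\phi_x(u,v)|\le K\|(u,v)\|_\beta. \tag{1}$$
Indeed, $st|\log(s/t)|\le s^2+t^2$ for $s,t>0$, so for $\|u\|_2=1$ the Lipschitz property gives
$$|\langle x,\Omega_\beta(u)\rangle-\langle\Omega_\beta(x),u\rangle|\le|b|\sum_{x(j)u(j)\ne0}|x(j)u(j)|\,\Big|\log\frac{|x(j)|}{|u(j)|}\Big|\le K.$$
By homogeneity, $|\phi_x(u,v)|\le\|v-\Omega_\beta(u)\|_2+K\|u\|_2$ for all $(u,v)$, which proves (1).

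Let $S=\{\frac12\log N:N=1,2,\dots\}$. This set contains $0$ and is closed under multiplication by positive integers. For $\sigma=\frac12\log N$ put $z_n^\sigma=(e_n,\sigma^ae_n)$. By the definition of $\Omega_\alpha$,
$$\Big\|N^{-1/2}\sum_{n\in A}\theta_nz_n^\sigma\Big\|_\alpha=1\qquad\text{whenever }|A|=N\text{ and }|\theta_n|=1. \tag{2}$$

Let $T:Z_2(\alpha)\to Z_2(\beta)$ be an isomorphism, scaled so that $\|Tz\|_\beta\le\|z\|_\alpha$ for all $z$. Write
$$T(e_n,0)=(u_n,v_n),\qquad T(0,e_n)=(0,y_n)+r_n,\quad\text{where } r_n=(w_n,\Omega_\beta(w_n)).$$
Then $\|u_n\|_2\le1$ and $\|r_n\|_\beta=\|w_n\|_2$, and there is $c>0$ such that $2c\le\|w_n\|_2+\|y_n\|_2\le1$ for all $n$.

We first show that $\|w_n\|_2\to0$. Apply $T$ to the vector in (2), keep the first component, and average its squared norm over all signs $\theta_n=\pm1$. This gives
$$\frac1N\sum_{n\in A}\|u_n+\sigma^aw_n\|_2^2\le1\qquad(|A|=N).$$
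So fewer than $N$ indices $n$ satisfy $\|u_n+\sigma^aw_n\|_2>1$, and all the others satisfy $\sigma\|w_n\|_2\le2$. As $\sigma\in S$ is arbitrary, $\|w_n\|_2\to0$.

Next we choose the vectors to be used in (1). For fixed $j$, the functional $y\mapsto\phi_{e_j}(T(0,y))$ is bounded on $\ell_2$, so
$$y_n(j)=\phi_{e_j}(T(0,e_n))-\phi_{e_j}(r_n)\to0.$$
Also $\liminf\|y_n\|_2\ge2c$. We can therefore choose inductively an infinite set $M\subset\mathbf N$ and disjoint finite sets $B_n\subset\operatorname{supp}y_n$, $n\in M$, such that $d_n=\|y_n1_{B_n}\|_2\in[c,1]$. From now on all indices $n$ lie in $M$. Put
$$x_n=\frac{\bar y_n1_{B_n}}{d_n},\qquad \rho_j=\log\frac1{|x_n(j)|}\quad(j\in B_n),\qquad \mu_n=\sum_{j\in B_n}x_n(j)u_n(j)\,\delta_{\rho_j}.$$
The $x_n$ are disjointly supported unit vectors with $\langle x_n,y_n\rangle=d_n$. The $\mu_n$ are complex measures on $[0,\infty)$, of total variation at most $1$ by the Cauchy–Schwarz inequality. Shrinking $M$, we may assume that $d_n\to d>0$ and that $\mu_n$ converges weak\* in $C_0[0,\infty)^*$ to a finite complex measure $\mu$, possibly zero.

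We now claim that
$$\limsup_{n}\Big|\langle x_n,v_n\rangle+d_n\sigma^a-\int(\sigma+t)^b\,d\mu_n(t)\Big|\le K\qquad\text{for every }\sigma\in S. \tag{3}$$
Fix $\sigma=\frac12\log N$ and set
$$\psi_n(u,v)=\sum_{j\in B_n}x_n(j)\big(v(j)-(\sigma+\rho_j)^bu(j)\big).$$
The expression inside the modulus in (3) is
$$\psi_n(u_n,v_n+\sigma^ay_n)=\psi_n(Tz_n^\sigma)-\sigma^a\psi_n(r_n).$$
Since $|\psi_n(u,v)-\phi_{x_n}(u,v)|\le|b|\sigma\|u\|_2$, inequality (1) shows that $\psi_n(r_n)\to0$. It remains to bound $\psi_n(Tz_n^\sigma)$.

Let $A\subset M$ have $N$ elements and let $\varepsilon_m=\pm1$. The unit vector $x=N^{-1/2}\sum_{m\in A}\varepsilon_mx_m$ satisfies $\log(1/|x(j)|)=\sigma+\rho_j$ on its support, so $\phi_x=N^{-1/2}\sum_{m\in A}\varepsilon_m\psi_m$. By (1) and (2), for any unimodular $\theta_n$,
$$\Big|\frac1N\sum_{m,n\in A}\varepsilon_m\varepsilon_n\theta_n\,\psi_m(Tz_n^\sigma)\Big|\le K.$$
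Choose $\theta_n$ so that $\theta_n\psi_n(Tz_n^\sigma)\ge0$, and average over the signs to get $\frac1N\sum_{n\in A}|\psi_n(Tz_n^\sigma)|\le K$. As before, fewer than $N$ indices satisfy $|\psi_n(Tz_n^\sigma)|>K$. This proves (3).

Finally we take a second difference. Because $\log2/\log3$ is irrational, the only real $\gamma$ with $2^{i\gamma}=3^{i\gamma}=1$ is $\gamma=0$. As $\alpha\ne0$, we can thus fix $k\in\{2,3\}$ with $k^a\ne k$. Let
$$h(t)=(t+k)^b-k(t+1)^b+(k-1)t^b.$$
For fixed $s$ we have $(t+s)^b=t^b+bst^{b-1}+O(1/t)$ as $t\to\infty$. The first two terms cancel in $h$, so $h\in C_0[0,\infty)$.

For $0<\sigma\in S$, combine (3) at the points $k\sigma$, $\sigma$, $0$ with coefficients $1$, $-k$, $k-1$. The term $\langle x_n,v_n\rangle$ cancels, leaving
$$\limsup_n\Big|d_n(k^a-k)\sigma^a-\sigma^b\int h(t/\sigma)\,d\mu_n(t)\Big|\le2kK.$$
Since $h(\cdot/\sigma)\in C_0[0,\infty)$, we may pass to the limit in $n$. Dividing by $|\sigma^b|=\sigma$, we obtain
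$$\Big|d(k^a-k)\,\sigma^{i(\alpha-\beta)}-\int h(t/\sigma)\,d\mu(t)\Big|\le\frac{2kK}{\sigma}.$$
As $\sigma\to\infty$ in $S$, the integral tends to $h(0)\mu([0,\infty))$ by dominated convergence. Since $d(k^a-k)\neq0$, it follows that $\sigma^{i(\alpha-\beta)}$ has a limit, necessarily of modulus one. Replacing $\sigma$ by $2\sigma$ and by $3\sigma$ gives $2^{i(\alpha-\beta)}=3^{i(\alpha-\beta)}=1$. Hence $\alpha=\beta$. ∎

We used only that $T$ is bounded and that $\inf_n\|T(0,e_n)\|_\beta>0$. So, like the earlier proofs, this one also shows that $Z_2(\alpha)$ does not embed into $Z_2(\beta)$ when $\alpha\notin\{0,\beta\}$. Taking $\beta=-\alpha$ and using Proposition 1, we recover Kalton's example.

**Corollary 3.** *If $\alpha\ne0$, then $Z_2(\alpha)$ and $\overline{Z_2(\alpha)}$ are not isomorphic as complex Banach spaces.*
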